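\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\tp}{^{\top}}

\begin{document}
\title{The $k$-th Eigenvalue of Outerplanar Graphs: Settling a Conjecture of Brooks, Gu, Hyatt, Linz and Lu}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda_{k,\max}(n)$ be the maximum of the $k$-th largest adjacency eigenvalue over connected outerplanar graphs of order $n$, and let $\rho(F_q)$ be the spectral radius of the fan on $q$ vertices. Brooks, Gu, Hyatt, Linz and Lu conjectured that $\lambda_{k,\max}(kq+1)=\rho(F_q)$ for fixed $k\ge2$ and large $q$, and that every extremal graph consists of $k$ fans attached to a cut vertex. We prove that the conjecture is true for every even $k$ and false for every odd $k\ge3$, in which case
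$\lambda_{k,\max}(kq+1)=\rho(F_q)+\frac12q^{-3/2}+O(q^{-2})$.

For an arbitrary residue $0\le r<k$, we show that $\lambda_{k,\max}(kq+r)=\rho(F_q)+\delta_{k,r}/(2\sqrt q)+O(1/q)$. The constant $\delta_{k,r}\ge0$ is the value of a finite optimization problem, and it vanishes exactly when $r\le k/2$. The main tool is a structure theorem for positive semidefinite integral forms built on outerplanar set systems.

\medskip
\noindent{\bf AMS Classification:} 05C50; 05C35; 05C10
\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex $v$. For disjoint sets $X,Y\subseteq V(G)$, the subgraph induced by $X$ is $G[X]$, its size is $e(X)$, and $e(X,Y)$ counts the edges between $X$ and $Y$. The union of $k$ disjoint copies of $G$ is $kG$, and $G_1\nabla G_2$ is the join of $G_1$ and $G_2$. The {\it fan} of order $q$ is $F_q=K_1\nabla P_{q-1}$.

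The eigenvalues of the adjacency matrix $A(G)$ are $\rho(G)=\lambda_1(G)\ge\lambda_2(G)\ge\cdots$. Hong \cite{Hong} asked for the best bounds on $\lambda_k$ in terms of the order; see \cite{Nik} for general graphs and \cite{Shao} for trees. For outerplanar graphs, Cvetkovi\'c and Rowlinson \cite{CR} conjectured that $F_n$ has the largest spectral radius. Tait and Tobin \cite{TT} proved this for large $n$, and Lin and Ning \cite{LN} proved it for all $n\ne6$.

The other eigenvalues of outerplanar graphs were taken up by Brooks, Gu, Hyatt, Linz and Lu \cite{B}. Let $\lambda_{k,\max}(n)$ be the maximum of $\lambda_k(G)$ over all connected outerplanar graphs $G$ of order $n$.

\begin{theorem}[\cite{B}]\label{t0}
For every fixed $k\ge2$, we have $\lambda_{k,\max}(n)=\sqrt{n/k}+1+O(n^{-1/2})$.
\end{theorem}

If $k\ge2$ and $G-w\cong kF_q$ for some vertex $w$, then $\lambda_k(G)=\rho(F_q)$ by interlacing. They conjectured that these graphs are optimal.

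\begin{conj}[{\cite[Conjecture 1]{B}}]\label{cj}
Let $k\ge2$ be fixed and let $n=kq+1$ be sufficiently large. Then $\lambda_{k,\max}(n)=\rho(F_q)$, and every extremal graph $G$ has a cut vertex $w$ with $G-w\cong kF_q$.
\end{conj}

The case $k=2$ was proved in \cite{B}. Lin, Liu, Yin and You \cite{LLYY} and Wang and Guo \cite{WG} later treated this case without assuming that $n$ is large. To our knowledge, no case with $k\ge3$ was known. We settle the conjecture for all $k$, and the answer depends on the parity of $k$.

\begin{theorem}\label{t1}
Let $k\ge2$ be fixed and let $n=kq+1$ be sufficiently large.\\
(i) If $k$ is even, then $\lambda_{k,\max}(n)=\rho(F_q)$. A connected outerplanar graph $G$ of order $n$ attains this value if and only if $G-w\cong kF_q$ for some vertex $w$.\\
(ii) If $k$ is odd, then $\lambda_{k,\max}(n)=\rho(F_q)+\frac12q^{-3/2}+O(q^{-2})$.
\end{theorem}

Our second theorem supplies the next term in Theorem \ref{t0} for every residue of $n$ modulo $k$. The constant $\delta_{k,r}$ in it is defined in Section 3 as a maximum over a finite set.

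\begin{theorem}\label{t2}
Let $k\ge2$ and $0\le r<k$ be fixed. There is a constant $\delta_{k,r}\ge0$ such that
\[\lambda_{k,\max}(kq+r)=\rho(F_q)+\frac{\delta_{k,r}}{2\sqrt q}+O\Big(\frac1q\Big).\]
Moreover, $\delta_{k,r}=0$ if and only if $r\le k/2$.
\end{theorem}

The proofs also show exactly when the fan gives the right value.

\begin{cor}\label{co}
Let $k\ge2$ and $0\le r<k$ be fixed, and let $q$ be sufficiently large. Then $\lambda_{k,\max}(kq+r)-\rho(F_q)$ is negative if $r=0$, zero if $r=1$ and $k$ is even, and positive in all other cases.
\end{cor}

Section 2 reduces the problem to a $k\times k$ matrix. Section 3 studies the leading term of this matrix and proves Theorem \ref{t2}. Theorem \ref{t1} and Corollary \ref{co} are proved in Section 4.

\section{Stability theorem}
From now on, $k\ge1$ is fixed, $n=kq+r$ with $0\le r<k$, and $q$ is sufficiently large. Implied constants depend only on $k$. Graphs need not be connected unless we say so. For symmetric matrices, $X\preceq Y$ means that $Y-X$ is positive semidefinite, and $X(x)$ stands for $x\tp Xx$. The standard basis vectors are denoted by $e_h$.

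An outerplanar graph has no $K_4$ minor and no $K_{2,3}$ minor. It has fewer than $2n$ edges, any two of its vertices have at most two common neighbors, and every neighborhood induces a linear forest. We often use the following consequence of the absence of $K_{2,3}$ minors.
\begin{itemize}
\item[$(\star)$] {\it Let $C$ be a cycle and let $X$ be a connected set of vertices disjoint from $C$. Then any two vertices of $C$ with neighbors in $X$ are consecutive on $C$.}
\end{itemize}

For $U\subseteq V(G)$ with $|U|=k$, put $L=V(G)\setminus U$. Let $A_U$ and $A_L$ be the adjacency matrices of $G[U]$ and $G[L]$, and let $B$ be the $L\times U$ block of $A(G)$. For $\lambda>\rho(G[L])$, define
\[\Phi(\lambda)=\lambda A_U-\lambda^2I+\sum_{j\ge0}\lambda^{-j}B\tp A_L^jB .\]
This is $\lambda$ times the Schur complement of the negative definite block $A_L-\lambda I$ in $A(G)-\lambda I$. Hence
\begin{equation}\label{e1}
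\lambda_k(G)\ge\lambda\iff\Phi(\lambda)\succeq0,\qquad \lambda_k(G)>\lambda\iff\Phi(\lambda)\succ0 .
\end{equation}
Scalar versions of this series of walks were used in \cite{LLLW,B,Z}.

Put $\theta=\rho(F_q)$ and $\eps=1/\theta$. Let $w_j$ be the number of walks of length $j$ in $P_{q-1}$, so that $w_0=q-1$ and $w_1=2(q-2)$. Applying \eqref{e1} to the center of $F_q$ gives
\begin{equation}\label{e2}
\theta^2=\sum_{j\ge0}\eps^jw_j .
\end{equation}
In particular, $\theta=\sqrt q+O(1)$.

For $h\in U$, let $V_h$ be the set of {\it private} neighbors of $h$, that is, the vertices of $L$ whose only neighbor in $U$ is $h$. We call $U$ a {\it set of hubs} if $U$ is independent and $|V_h|=q+O(1)$ for all $h\in U$. For extremal graphs, the degree estimate in the next theorem is in \cite{B}. We need it for a wider class, so we include a proof. Its first step follows \cite{B,TT}.

\begin{theorem}\label{st}
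Every outerplanar graph $G$ of order $n$ with $\lambda_k(G)\ge\theta-\eps$ has a set of hubs.
\end{theorem}

\begin{proof}
Let $H$ be a subgraph of $G$ with spectral radius $\rho>0$, and let $y$ be a nonnegative eigenvector for $\rho$ with largest entry $1$. Then $\rho\sum_vy_v\le4n$. Counting walks of length two from a vertex with entry $1$, we get
\begin{equation}\label{e3}
\rho^2\le\Delta(H)+2\sum_vy_v\le\Delta(H)+8n/\rho .
\end{equation}
By interlacing, deleting fewer than $k$ vertices from $G$ leaves spectral radius at least $\theta-\eps$. So \eqref{e3} yields, one at a time, $k$ vertices of degree at least $q-O(\sqrt q)$. Let $U$ be the set of these vertices. Their neighborhoods cover all but $O(\sqrt q)$ vertices, and a vertex of $L$ has at most two neighbors in each of them. Thus $\Delta(G[L])=O(\sqrt q)$, and \eqref{e3} gives $\rho(G[L])=O(q^{1/3})$.

Put $\lambda=\theta-\eps$, so that $\Phi(\lambda)\succeq0$. Fix $h\in U$, and let $b=Be_h$ and $d=|N(h)\cap L|$. Every entry of $A_Lb$ is at most $2$. Hence $b\tp A_Lb\le2d$ and $\sum_{j\ge2}\lambda^{-j}b\tp A_L^jb=O(\lambda^{-2}\|A_Lb\|^2)=O(1)$. By \eqref{e2}, $\lambda^2\ge q(1+2/\lambda)-O(1)$. Therefore
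\[0\le\Phi(\lambda)_{hh}\le(d-q)(1+2/\lambda)+O(1),\]
and so $d\ge q-O(1)$. This holds for every $h$, and at most $2\binom k2$ vertices have two or more neighbors in $U$. It follows that $d$ and $|V_h|$ are both $q+O(1)$, and that $\Phi(\lambda)_{hh}=O(1)$. Finally, an edge $hi$ inside $U$ would give $\Phi(\lambda)_{hi}\ge\lambda$, contrary to $\Phi(\lambda)\succeq0$.
\end{proof}

For an outerplanar graph with a set of hubs $U$, define
\[D_j=B\tp A_L^jB-w_jI,\qquad M=D_0,\qquad \mu=\lambda_{\min}(\Phi(\theta)).\]

\begin{lemma}\label{ex}
Let $G$ be an outerplanar graph of order $n$ with a set of hubs $U$, and let $j\ge0$ be fixed.\\
(i) The off-diagonal entries of $D_j$ are $O(1)$, and its diagonal entries are at most $O(1)$. If $G[V_h]$ has $O(1)$ components, then $(D_j)_{hh}=O(1)$.\\
(ii) $\Phi(\theta)\preceq D_0+\eps D_1+\dots+\eps^jD_j+O(\eps^{j+1})I$. If every $G[V_h]$ has $O(1)$ components, then $\Phi(\theta)=D_0+\dots+\eps^jD_j+O(\eps^{j+1})$.\\
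(iii) If $\lambda_k(G)\ge\theta-1$, and in particular if $\mu=O(1)$, then $\lambda_k(G)-\theta=(1+O(\eps))\eps\mu/2$.
\end{lemma}

\begin{proof}
Only $O(1)$ vertices of $L$ are not private, so $\Delta(G[L])=O(1)$. Three disjoint edges between $V_h$ and $V_i$, where $h\ne i$, would give a $K_{2,3}$ minor. Hence $e(V_h,V_i)=O(1)$. It follows that at most $K^{j+1}$ walks of length $j$ in $G[L]$ do not stay inside one set $V_h$, where $K$ is a constant independent of $j$.

The linear forest $G[V_h]$ is a spanning subgraph of a path of order $q+O(1)$. After enlarging $K$, it has at most $w_j+K^{j+1}$ walks of length $j$, and at least $w_j-K^{j+1}$ if it has $O(1)$ components. By \eqref{e2}, $\Phi(\theta)=\sum_j\eps^jD_j$. This proves (i) and (ii).

For $|\lambda-\theta|\le1$ we have $\Phi'(\lambda)=-2\theta I+O(1)$, and so
\[\lambda_{\min}(\Phi(\lambda))=\mu-(\lambda-\theta)(2\theta+O(1)).\]
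Since $\mu\le O(1)$, \eqref{e1} gives $\lambda_k(G)<\theta+1$. Likewise $\lambda_k(G)>\theta-1$ if $\mu=O(1)$. The left side vanishes at $\lambda=\lambda_k(G)$, which proves (iii).
\end{proof}

\section{Proof of Theorem \ref{t2}}
We first describe the matrices $M$ abstractly. A {\it system} $\cS=(U,\cT,p)$ consists of a finite set $U$ of hubs, integers $p_h$ for $h\in U$, and a family $\cT$ of subsets of $U$ of size at least two, with repetitions allowed. We require the bipartite incidence graph $\Gamma$ between $U$ and $\cT$ to be outerplanar. Writing $x(T)=\sum_{h\in T}x_h$, we define the {\it form} and the {\it excess} of $\cS$ by
\[M(x)=\sum_{T\in\cT}x(T)^2+\sum_{h\in U}p_hx_h^2,\qquad \eta=|\cT|+\sum_{h\in U}p_h .\]
Whenever a one-element set $\{h\}$ arises, we replace it by an increase of $p_h$ by one. This changes neither the form nor the excess. An empty set is discarded, which lowers the excess by one.

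An outerplanar graph with a set of hubs $U$ determines a system. Here $\cT$ consists of the sets $N(z)\cap U$ of size at least two, where $z\in L$, and $p_h=|V_h|-(q-1)$. The form of this system is $D_0$. Its excess is $r-\ell$, where $\ell$ is the number of vertices of $L$ with no neighbor in $U$.

A {\it hexagon} consists of a {\it triple} of hubs $\{a,b,c\}$ and three members $z_{ab}=\{a,b\}$, $z_{bc}=\{b,c\}$, $z_{ac}=\{a,c\}$ of $\cT$. It is a $6$-cycle of $\Gamma$. A system is a {\it cactus} if $\cT$ is partitioned into hexagons, possibly none, and each $-p_h$ equals the number of hexagons containing $h$. A cactus has excess $0$. By the identity
\begin{equation}\label{e4}
(x_a+x_b)^2+(x_b+x_c)^2+(x_a+x_c)^2=(x_a+x_b+x_c)^2+x_a^2+x_b^2+x_c^2,
\end{equation}
its form is the sum of $x(Y)^2$ over its triples $Y$. If we delete $z_{ab},z_{bc},z_{ac}$ from the incidence graph of a cactus, then $a,b,c$ lie in three different components by $(\star)$. We call these components the {\it branches} of the hexagon. In particular, the triples form a hyperforest, that is, their incidence graph with $U$ has no cycle.

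\begin{lemma}\label{sp}
Let $M'$ be the form of a cactus, and let $S$ be the support of a nonzero vector orthogonal to $\ker M'$.\\
(i) There is a hexagon each of whose three branches meets $S$. In particular, $|S|\ge3$.\\
(ii) Let the incidence graph of the cactus be a subgraph of the incidence graph $\Gamma$ of a system, and let $\omega$ be a vertex of $\Gamma$ outside this subgraph. Then some hub of $S$ is at distance more than two from $\omega$ in $\Gamma$.
\end{lemma}

\begin{proof}
The vector is a linear combination of the indicator vectors of the triples. Take a triple $\{a,b,c\}$ with nonzero coefficient. From each of its hubs, move away through triples with nonzero coefficients for as long as possible. We stop at a hub lying in exactly one such triple, and this hub belongs to $S$. This proves (i).

Suppose that (ii) fails. Walk from $\omega$ to a hub of $S$ in the branch of $a$ in at most two steps, and continue inside the branch to $a$. The first vertex $a'$ of the hexagon on this walk is $a$, $z_{ab}$ or $z_{ac}$. Define $b'$ and $c'$ similarly. By $(\star)$, the vertices $a',b',c'$ all lie on one edge of the hexagon, say $az_{ab}$. This is impossible for $c'$.
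\end{proof}

The next lemma is the heart of the paper.

\begin{lemma}\label{sy}
Let $\cS$ be a system with $M\succeq0$.\\
(i) We have $\eta\ge0$, and if $\eta=0$ then $\cS$ is a cactus.\\
(ii) If $\eta=1$, then $\cS$ is obtained from a cactus on $U$ by adding one nonempty set.\\
(iii) If $M\succ0$ and $U\ne\emptyset$, then $|U|\le2\eta-1$.
\end{lemma}

\begin{proof}
We use induction on $|U|$, the case $U=\emptyset$ being trivial. Since $M\succeq0$, the equality $M(x)=0$ implies $Mx=0$. In particular, $M_{hh}\ge1$ whenever $h$ lies in a member of $\cT$.

A {\it reduction} substitutes linear expressions in the other variables for one or two variables. It must turn $M$ into the form $M'$ of a system $\cS'$ of excess $\eta'\le\eta-1$ whose incidence graph is a subgraph of $\Gamma$. When two hubs are removed, at least one must remain. The form $M'$ is positive semidefinite, and it is positive definite if $M$ is. So if a reduction exists, induction gives $\eta\ge1$ and (iii), and only (ii) remains to be checked. If $\eta=1$, then $\eta'=0$ and $\cS'$ is a cactus. Moreover,
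\begin{equation}\label{e5}
\text{every $x\in\ker M'$, extended by the substitution, satisfies $Mx=0$.}
\end{equation}

\smallskip
\noindent{\bf Case 1.} {\it Some hub $h$ has $p_h\ge1$.}
Then $x_h=0$ is a reduction, with $\eta'=\eta-p_h$. Let $\eta=1$. By \eqref{e5}, the vector $(M_{hi})_{i\ne h}$ is orthogonal to $\ker M'$. Lemma \ref{sp}(ii) with $\omega=h$ shows that it is zero. Thus $h$ lies in no member of $\cT$, and $\cS$ is a cactus with $\{h\}$ added.

\smallskip
From now on, $p_h\le0$ for all $h$.

\smallskip
\noindent{\bf Case 2.} {\it Some hub $h$ lies in at most one member of $\cT$.}
Then $p_h=0$. If $h$ lies in no member, then $M$ is singular, and (i) and (ii) follow by deleting $h$. If $h$ lies in $T$, then $x_h=-x(T\setminus\{h\})$ is a reduction that simply removes $h$ and $T$. So if $\eta=1$, then $\cS$ is a cactus with $T$ added.

\smallskip
In the remaining cases, $\Gamma$ has minimum degree at least two. Then $\Gamma$ has a cycle whose vertices all have degree two, except possibly for two consecutive ones. Indeed, an end-block of $\Gamma$ is $2$-connected. Either it is a cycle, or its weak dual is a tree with at least two leaves, and one of the corresponding faces has the required property. Write this cycle as
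\[h,\ T_1,\ i_1,\ T_2,\ i_2,\ \dots,\ T_m,\ i_m,\ T,\]
where $h$ and $T$ are the two exceptional vertices, and put $i_0=h$. Then $T_j=\{i_{j-1},i_j\}$ and $T=\{h,i_m\}\cup S$, where $S$ avoids the cycle. For $j\ge1$, we have $M_{i_ji_j}=2+p_{i_j}$, so $p_{i_j}\in\{0,-1\}$.

\smallskip
\noindent{\bf Case 3.} {\it $m=1$.}
Write $i=i_1$. The substitution $x_i=-x_h$ removes $T_1$, replaces $T$ by $S$, and adds $p_i$ to $p_h$. It is a reduction. Suppose that $\eta=1$. Then $S\ne\emptyset$, since otherwise $\eta'=-1$, and $|S|\le2$, since $\cS'$ is a cactus. Row $i$ of \eqref{e5} says that $x(S)-p_ix_h=0$ on $\ker M'$. By Lemma \ref{sp}(i), we have $S=\{a,b\}$, and $a,b,h$ lie in different branches of some hexagon. As $T$ joins $a$ and $b$, it is the vertex $z_{ab}$ of this hexagon, and $h$ lies in the branch of the third hub $c$. The path $T,i,T_1,h,\dots,c$ contradicts $(\star)$.

\smallskip
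\noindent{\bf Case 4.} {\it $p_{i_j}=p_{i_{j+1}}=0$ for some $1\le j<m$.}
The substitution $x_{i_j}=x_{i_{j+1}}=0$ makes $T_{j+1}$ empty, so it is a reduction. If $\eta=1$, then row $i_j$ of \eqref{e5} gives $x_{i_{j-1}}=0$ on $\ker M'$, contrary to Lemma \ref{sp}(i).

\smallskip
\noindent{\bf Case 5.} {\it $m\ge3$, and Case 4 does not apply.}
Then $(p_{i_1},p_{i_2},p_{i_3})$ is of the form $(-1,-1,*)$, $(0,-1,-1)$, $(-1,0,-1)$ or $(0,-1,0)$. Let $x$ be supported on $i_1,i_2,i_3$, with entries $(1,-1,0)$, $(0,1,-1)$, $(1,-1,1)$ or $(1,-2,1)$, respectively. In each case $M(x)=0$. But $(Mx)_{i_1}=1$ in the second case, and $(Mx)_h>0$ in the others. So this case cannot occur.

\smallskip
\noindent{\bf Case 6.} {\it $m=2$, and Case 4 does not apply.}
Write $i=i_1$ and $j=i_2$. First let $S=\emptyset$. Then the cycle is a hexagon, and by symmetry we may assume that $p_i=-1$. By \eqref{e4}, the substitution $x_i=-x_h$, $x_j=0$ removes $i$, $j$ and the three sets, and raises $p_h$ by one. If $p_j=-1$, then the excess is unchanged and $M$ is singular, and (i) and (ii) follow by induction on putting the hexagon back. If $p_j=0$, then we have a reduction, and for $\eta=1$ the system $\cS$ is a cactus with $\{j\}$ added.

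Now let $S\ne\emptyset$. If $p_i=p_j=-1$, then $x=e_i-e_j$ has $M(x)=0$, while $Mx$ is nonzero on $S$. This is impossible.

If $(p_i,p_j)=(-1,0)$, put $x_i=-x_h$ and $x_j=0$. Then $T_1$ disappears, $T_2$ cancels against $p_i$, and $T$ becomes $\{h\}\cup S$. This is a reduction. If $\eta=1$, then $|S|=1$ because $\cS'$ is a cactus. Row $j$ of \eqref{e5} gives $x(S)=0$ on $\ker M'$, contrary to Lemma \ref{sp}(i).

If $(p_i,p_j)=(0,-1)$, put $x_i=0$ and $x_j=-x_h-x(S)$. Then $T$ disappears, $T_2$ cancels against $p_j$, and $T_1$ becomes $\{h\}$. This is again a reduction. If $\eta=1$, then row $i$ of \eqref{e5} gives $x(S)=0$ on $\ker M'$, contrary to Lemma \ref{sp}(ii) with $\omega=T$.
\end{proof}

Let $\delta_{k,r}$ be the maximum of $\lambda_{\min}(M)$ over all systems with $k$ hubs, $M\succeq0$ and $\eta\le r$. Such systems exist, for example the one with $\cT=\emptyset$ and $p=0$. There are finitely many of them, because $|\cT|\le2\binom k2$, $p_h\ge-|\cT|$ and $\sum_hp_h\le r$.

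\medskip
\noindent{\bf Proof of Theorem \ref{t2}.}
Let $G$ be an outerplanar graph of order $n$ with $\lambda_k(G)\ge\theta-\eps$. It has a set of hubs by Theorem \ref{st}, and its system has excess at most $r$. By Lemma \ref{ex}, $\mu\le\lambda_{\min}(M)+O(\eps)\le\delta_{k,r}+O(\eps)$, and hence $\lambda_k(G)\le\theta+\eps\delta_{k,r}/2+O(\eps^2)$.

Conversely, take a system attaining $\delta_{k,r}$. By raising some $p_h$, we may assume that $\eta=r$. Start with $\Gamma$, and join each hub $h$ to all vertices of a new path of order $q-1+p_h$. Then connect the components by bridges between vertices of these paths. We obtain a connected outerplanar graph of order $n$ with $\mu=\delta_{k,r}+O(\eps)$. Lemma \ref{ex}(iii) gives the matching lower bound. Since $\eps=q^{-1/2}+O(1/q)$, the formula follows.

If $\delta_{k,r}>0$, then $k\le2r-1$ by Lemma \ref{sy}(iii). For the converse, put $t=\lfloor(k-1)/2\rfloor$. Take the cactus with triples $\{o,i_s,j_s\}$ for $1\le s\le t$, together with one isolated hub $f$ if $k$ is even. Add the sets $\{o\},\{i_1\},\dots,\{i_t\}$, and also $\{f\}$ if $k$ is even. The resulting form is positive definite, and the excess is $\lfloor k/2\rfloor+1$. Hence $\delta_{k,r}>0$ whenever $r>k/2$. \qed

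\section{Characterization of extremal graphs}
In Claims \ref{c1}--\ref{c7}, we assume that $r\in\{0,1\}$ and that $G$ is an outerplanar graph of order $n$ with $\lambda_k(G)\ge\theta$. Let $U$ be a set of hubs. Then $\mu\ge0$, so $M\succeq-O(\eps)I$ by Lemma \ref{ex}. As $M$ is an integer matrix with bounded entries, it follows that $M\succeq0$. Since $D_1$ is an integer matrix, Lemma \ref{ex} also gives
\begin{equation}\label{e6}
D_1(x)\ge0\quad\text{for all } x\in\ker M\cap\{0,\pm1\}^U .
\end{equation}

By Lemma \ref{sy}, the system of $G$ is a cactus with one set $T$ added, where we put $T=\emptyset$ if the excess is $0$. Thus $M(x)=x(T)^2+\sum_Yx(Y)^2$, where $Y$ runs over the triples. If $T\ne\emptyset$, then every vertex of $L$ has a neighbor in $U$. If $|T|=1$, we write $T=\{o\}$. If $|T|\ge2$, then $T$ corresponds to a vertex $u\in L$. We regard the hexagons as cycles of $G$. By $(\star)$, the triples together with $T$ form a hyperforest.

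Call a nonzero vector $x\in\{0,\pm1\}^U$ {\it balanced} if it has the following two properties. First, each triple, and also $T$, either avoids the support of $x$ or meets it in a pair of hubs of opposite signs. Second, these pairs form a tree on the support. Balanced vectors lie in $\ker M$. For $h$ in the support, let
\[Q_h=\{y\in N(h):(Bx)_y\ne0\}.\]
This set consists of $V_h$ and one vertex from each hexagon at $h$, namely $z_{hc}$ with $x_c=0$. Hence $|Q_h|=q-1$. The sets $Q_h$ partition the support of $Bx$, and $Bx$ equals $x_h$ on $Q_h$.

\begin{claim}\label{c1}
If $x$ is balanced, then each $G[Q_h]$ is a path, and there are no edges between distinct sets $Q_h$. In particular, $D_1(x)=0$.
\end{claim}

\begin{proof}
With sums taken over the support of $x$, we have
\[D_1(x)=2\sum_h\big(e(Q_h)-(q-2)\big)+2\sum_{\{h,i\}}x_hx_i\,e(Q_h,Q_i).\]
Each $G[Q_h]$ is a linear forest. By \eqref{e6}, it therefore suffices to show that $e(Q_h,Q_i)=0$ when $h\ne i$ and $x_h=x_i$.

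Suppose that $y\in Q_h$ is adjacent to $y'\in Q_i$. The path from $h$ to $i$ in the tree has at least two edges. So one of its edges $ab$ comes from a triple $\{a,b,c\}$, where $a$ is nearer to $h$. The other edges give a walk $a,\dots,h,y,y',i,\dots,b$ in $G$. An inner vertex of this walk lies on the hexagon only if $(h,y)=(a,z_{ac})$ or $(i,y')=(b,z_{bc})$. These cannot both hold, since $x_a\ne x_b$. So one of the pairs $\{a,b\}$, $\{z_{ac},b\}$, $\{a,z_{bc}\}$ is attached to a connected set outside the hexagon, contrary to $(\star)$.
\end{proof}

\begin{claim}\label{c2}
If there is a hexagon, then $T=\{o\}$ and every hexagon contains $o$.
\end{claim}

\begin{proof}
Otherwise there is a triple $\{a,b,c\}$ that avoids $o$, a condition which is void when $|T|\ne1$. The values $(x_a,x_b,x_c)=(1,-1,0)$ extend to a balanced vector. Indeed, we move outwards in the hyperforest, and in each new set that we meet, we give the opposite sign to one further hub other than $o$. By Claim \ref{c1}, $N(a)$ contains a path that includes $V_a$ and $z_{ac}$ and avoids $z_{ab}$. The same holds with $b$ and $c$ exchanged. So the component of $G[N(a)\setminus\{z_{ab},z_{ac}\}]$ containing a given vertex of $V_a$ is adjacent to both $z_{ab}$ and $z_{ac}$. This contradicts $(\star)$.
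\end{proof}

Call a hub $f$ {\it free} if it lies neither in a triple nor in $T$. Then $e_f$ is balanced, so $G[N[f]]\cong F_q$. If $x$ is balanced and $x_f=0$, then \eqref{e6}, applied to $e_f\pm x$, gives
\begin{equation}\label{e7}
\sum_{h:\,x_h\ne0}x_h\,e(V_f,Q_h)=0 .
\end{equation}
In particular, $e(V_f,V_g)=0$ for distinct free hubs $f$ and $g$.

\begin{claim}\label{c3}
If $r=0$, then $G\cong kF_q$. If $r=1$ and $T=\emptyset$, then $G-w\cong kF_q$ for some vertex $w$.
\end{claim}

\begin{proof}
In both cases $T=\emptyset$, so all hubs are free by Claim \ref{c2}. By \eqref{e7}, their closed neighborhoods together induce $kF_q$.
\end{proof}

In the remaining claims, $r=1$, $k\ge2$, and $G$ is connected. We also assume that {\it there is no vertex $w$ with $G-w\cong kF_q$}. Thus $T\ne\emptyset$.

\begin{claim}\label{c4}
If $f$ is free, then at least two vertices outside $N[f]$ have neighbors in $V_f$.
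\end{claim}

\begin{proof}
Since $G$ is connected, there is at least one such vertex $w$. Suppose that it is the only one, and put $G'=G-N[f]-w$. Let $\varphi$ be the Perron vector of $G[N[f]]$, extended by zeros. Then $(A(G)-\theta I)\varphi$ is a positive multiple of $e_w$. So the form $A(G)-\theta I$ has one positive and one negative eigenvalue on the span of $\varphi$ and $e_w$.

Adding multiples of $\varphi$ does not change this form on vectors vanishing at $w$. Hence, on the complement of that span with respect to the form, it is congruent to the direct sum of $A(G')-\theta I$ and a negative definite form. It follows that $\lambda_{k-1}(G')\ge\theta$. As $G'$ has order $(k-1)q$, Claim \ref{c3} gives $G'\cong(k-1)F_q$. Then $G-w\cong kF_q$, a contradiction.
\end{proof}

For a balanced vector $x$, let $v=v(x)\in\mathbb Z^L$ be zero on the sets $Q_h$ and equal to $A_LBx$ elsewhere.

\begin{claim}\label{c5}
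If $x$ is balanced and $\xi\in\mathbb R^U$ has entries $O(1)$, then
\[0\le\mu\|x\|^2\le\eps^2\big(\|v\|^2+M(\xi)+2\xi\tp D_1x\big)+O(\eps^3).\]
If $x=e_f$ for a free hub $f$ and $\xi_f=0$, then $\xi\tp D_1x=(B\xi)\tp v$.
\end{claim}

\begin{proof}
By Claim \ref{c1}, the restriction of $A_LBx$ to $Q_h$ is $x_h$ times the degree vector of a path of order $q-1$. Hence $D_2(x)=\|A_LBx\|^2-w_2\|x\|^2=\|v\|^2$. Also, $G[V_h]$ has $O(1)$ components for every $h$ in the support of $x$, so $D_1x$ and $D_2x$ are bounded by Lemma \ref{ex}(i). Now apply Lemma \ref{ex}(ii) with $j=2$ to the vector $x+\eps\xi$. Since $Mx=0$ and $D_1(x)=0$, while $D_1(\xi)$ and $D_2(\xi)$ are at most $O(1)$, the inequality follows. The last statement holds because $B\xi$ vanishes on $V_f$.
\end{proof}

\begin{claim}\label{c6}
If $|T|\ge2$, then $k=3$ and $\mu\le\eps^2+O(\eps^3)$.
\end{claim}

\begin{proof}
There are no hexagons, and $e_h-e_i$ is balanced for all distinct $h,i\in T$. By Claim \ref{c1}, the sets $\{h\}\cup V_h$ with $h\in T$ induce copies of $F_q$ with no edges between them. Since $G-u\not\cong kF_q$, there is a free hub.

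For each free hub $f$, the number $\gamma=e(V_f,V_h)$ is the same for all $h\in T$ by \eqref{e7}, and $\gamma\ge1$ by Claim \ref{c4}. Contract every fan to its hub. Then each hub of $T$ is adjacent to $u$ and to every free hub. As there is no $K_{2,3}$ minor, $T=\{h,i\}$ and there is exactly one free hub $f$. Thus $k=3$.

The set $V(G)\setminus(\{h\}\cup V_h)$ is connected and adjacent to $h$. If it were adjacent to two vertices of the path $G[V_h]$, then $G$ would have a $K_4$ minor. So all edges between $V_h$ and $V_f$ have the same end $y_h\in V_h$. Define $y_i\in V_i$ in the same way. The connected set $V(G)\setminus N[f]$ has at most two neighbors in $V_f$, since otherwise there is a $K_{2,3}$ minor. If $\gamma\ge2$, then these two neighbors are both adjacent to $f$, $y_h$ and $y_i$, which is impossible. Hence $\gamma=1$.

Apply Claim \ref{c5} with $x=e_f$ and $\xi=-(1+v_u)e_h$. The bracket equals $2+v_u^2-(1+v_u)^2$, which is at most $1$ because $v_u\ge0$.
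\end{proof}

\begin{claim}\label{c7}
If $T=\{o\}$, then $k$ is odd and $\mu\le\eps^2+O(\eps^3)$.
\end{claim}

\begin{proof}
Every triple has the form $\{o,i,j\}$, and different triples meet only in $o$. For each of them, $e_i-e_j$ is balanced, with $Q_i=V_i\cup\{z_{oi}\}$ and $Q_j=V_j\cup\{z_{oj}\}$.

Suppose that there is a free hub $f$, and let $v=v(e_f)$. This vector is nonnegative, and it has at least two nonzero entries by Claim \ref{c4}. For each triple $\{o,i,j\}$, \eqref{e7} gives $e(V_f,Q_i)=e(V_f,Q_j)$. If this number were positive, a connected set outside the hexagon would have a neighbor in $\{i,z_{oi}\}$ and a neighbor in $\{j,z_{oj}\}$, contrary to $(\star)$. So $v$ is supported on $V_o$ and the vertices $z_{ij}$. If some $z_{ij}$ were in the support, then a second vertex of the support would give a path from $z_{ij}$ to $o$ outside the hexagon, again contrary to $(\star)$. Thus $v$ is supported on $V_o$.

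Let $\sigma$ be the sum of the entries of $v$. Put $\xi_o=-\sigma$, put $\xi_i=\sigma$ for one hub $i\ne o$ of each triple, and let $\xi$ be zero elsewhere. Then $M(\xi)=\sigma^2$ and $(B\xi)\tp v=-\sigma^2$. The bracket in Claim \ref{c5} equals $\|v\|^2-\sigma^2\le-2$, a contradiction. Hence there is no free hub, and so $k$ is odd.

Now fix a triple $\{o,i,j\}$ with hexagon $C$. Each vertex outside $C\cup V_i\cup V_j$ lies in a component of $G-C$ adjacent to $o$. Since $G[Q_i]$ is a path, a component meeting $V_i$ is adjacent to both $i$ and $z_{oi}$. By $(\star)$, it is adjacent to no other vertex of $C$, so it is contained in $V_i$. Therefore $V_i$ has no neighbors outside $Q_i\cup\{i\}$. The same holds for every hub other than $o$.

By $(\star)$, the vertex $z_{oi}$ is not adjacent to the vertex $z_{i'j'}$ of another hexagon. So every neighbor of $z_{oi}$ outside $C\cup V_i$ is adjacent to $o$. There is at most one such neighbor, because two of them together with $C$ would give a $K_{2,3}$ minor. The same applies to $z_{oj}$.

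Let $x=e_i-e_j$, and let $\beta$ be the entry of $v(x)$ at $z_{ij}$. We have shown that $\|v(x)\|^2\le2+\beta^2$. Since $N(i)=Q_i\cup\{z_{ij}\}$, we have $(D_1x)_i=\beta$ and $M_{ii}=1$. With $\xi=-\beta e_i$, the bracket in Claim \ref{c5} is at most $2+\beta^2+\beta^2-2\beta^2=2$. As $\|x\|^2=2$, the claim follows.
\end{proof}

We now construct graphs attaining the bound in Claim \ref{c7}. Let $t\ge1$. Take $t$ cycles $o,z_{oi},i,z_{ij},j,z_{oj}$ of length six that share only the vertex $o$. For each of them and each $h\in\{i,j\}$, do the following:
\begin{itemize}
\item add a path of order $q-2$, join all its vertices to $h$, and join one of its ends to $z_{oh}$;
\item add one vertex adjacent to exactly $o$ and $z_{oh}$.
\end{itemize}
Finally, add a path $R$ of order $q-3t$ and join all its vertices to $o$. Call the resulting graph $W_t$. It is connected and has order $(2t+1)q+1$. Each of its blocks is either a fan or a $6$-cycle with fans glued along four distinct edges, so $W_t$ is outerplanar.

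\begin{lemma}\label{wi}
For $k=2t+1$, we have $\lambda_k(W_t)=\theta+\frac12\eps^3+O(\eps^4)$.
\end{lemma}

\begin{proof}
The hubs are $o$ and the vertices $i,j$ of the $t$ cycles, and $M(x)=x_o^2+\sum_Yx(Y)^2$. So $\ker M$ is spanned by the $t$ vectors $x=e_i-e_j$. The reflection of one block is an automorphism that exchanges $i$ and $j$ and fixes the other hubs. Hence each such $x$ is an eigenvector of $\Phi(\theta)$.

The sets $Q_i$ and $Q_j$ induce paths of order $q-1$. Each of them sends exactly one edge to the rest of $L$, and these two edges end at distinct vertices of $V_o$. Thus $D_1(x)=0$ and $D_2(x)=2$. By Lemma \ref{ex}(ii), the eigenvalue of $x$ is $\eps^2+O(\eps^3)$. On the orthogonal complement of $\ker M$, the matrix $\Phi(\theta)=M+O(\eps)$ is bounded below by a positive constant. Therefore $\mu=\eps^2+O(\eps^3)$, and Lemma \ref{ex}(iii) applies.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t1}.}
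Joining a new vertex $w$ to the centers of $kF_q$ gives a connected outerplanar graph of order $n$. Every graph $G$ with $G-w\cong kF_q$ has $\lambda_k(G)=\theta$ by interlacing. Let $G$ be any other connected outerplanar graph of order $n$ with $\lambda_k(G)\ge\theta$. By Claims \ref{c3}, \ref{c6} and \ref{c7}, $k$ is odd and $\mu\le\eps^2+O(\eps^3)$. This proves (i).

For odd $k$, Lemma \ref{ex}(iii) now gives $\lambda_{k,\max}(n)\le\theta+\frac12\eps^3+O(\eps^4)$, and Lemma \ref{wi} gives the reverse inequality. Since $\eps^3=q^{-3/2}+O(q^{-2})$, this proves (ii). \qed

\medskip
\noindent{\bf Proof of Corollary \ref{co}.}
The case $r=0$ follows from Claim \ref{c3}, because $kF_q$ is disconnected. The case $r=1$ is Theorem \ref{t1}. Let $r\ge2$, so that $k\ge3$, and put $t=\lfloor(k-1)/2\rfloor$. If $k$ is odd, build $W_t$ with $r-1$ more vertices in $R$. If $k$ is even, build $W_t$ with $r-2$ more vertices in $R$, and add a bridge from $R$ to the path of a new copy of $F_{q+1}$. In both cases we get a connected outerplanar graph of order $n$. The kernel of $M$ and the reflections are as before, so the proof of Lemma \ref{wi} gives $\lambda_k>\theta$. \qed

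\section{Concluding remarks}
For odd $k$ and $n=kq+1$, Claims \ref{c6} and \ref{c7} describe the shape of the extremal graphs, and Theorem \ref{t1} gives the maximum up to $O(q^{-2})$. We have not determined which graph of this shape is exactly optimal.

For $2\le r\le k/2$, our results place $\lambda_{k,\max}(kq+r)-\rho(F_q)$ between $(\frac12-o(1))q^{-3/2}$ and $O(q^{-1})$. This leaves the following question.

\begin{prob}
Is $\lambda_{k,\max}(kq+r)=\rho(F_q)+O(q^{-3/2})$ whenever $2\le r\le k/2$?
\end{prob}

It would also be interesting to find an explicit formula for $\delta_{k,r}$ when $r>k/2$.

\end{document}
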